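\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Exact conditions for Turing instability on directed networks with global reaction kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When reaction kinetics vary between the nodes of a network, or depend on other nodes, the Laplacian modes do not decouple. Turing instability has then been detected numerically, one network at a time. Here we ask which kinetics are unstable on \emph{some} directed network, and give a necessary and sufficient condition that involves only $m\times m$ matrices, where $m$ is the number of species. It yields the exact supremum of the growth rate over networks of all sizes, diagonalizable or not. For node-dependent kinetics, directed cycles are extremal. For node-dependent reaction rates, at most five species and almost every fixed choice of diffusion coefficients, the condition is explicit: instability is possible exactly when the Jacobian is not a limit of diagonally stable matrices. This explicit test fails for six species. With three species, varying the rates can lower the instability threshold by an arbitrarily large factor. With two species on undirected networks, it cannot lower the threshold at all.
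\end{abstract}

\section{Introduction}
A steady state that is stable in a well-mixed reactor can lose its stability once the reactants are allowed to diffuse. This is the \emph{Turing instability} \cite{Turing}, the standard mechanism for the onset of patterning. It also occurs on networks, where species react at nodes and travel along weighted edges \cite{OS,NM}.

If all nodes carry the same local kinetics, stability is decided by a dispersion relation evaluated at the eigenvalues of the Laplacian. Asllani et al.\ \cite{Asllani} showed that the complex eigenvalues of a \emph{directed} network enlarge the set of unstable kinetics. The same relation holds when the Laplacian is not diagonalizable \cite{Nishikawa,Dorchain}.

Much less is known for \emph{global reaction kinetics}, which may change from node to node and may depend on the values at other nodes. Our starting point is the work of Ritchie \cite{Ritchie}, who treated such kinetics for $m$ species on an $n$-node directed network. His criterion requires the eigenvalues of an $nm\times nm$ matrix, to be computed numerically for each network and each arrangement of the kinetics. It therefore cannot show that given kinetics are stable on all networks, or say where to look for an unstable one. His later work on multiplex networks gives explicit inequalities when the Laplacians commute \cite{Ritchie26}. A recent master stability theory for heterogeneous networks is exact under a simultaneous triangularization hypothesis \cite{Barioni}. In general the spectrum of the network does not determine the stability of heterogeneous nodes \cite{Peng}.

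There are many \emph{sufficient} conditions for stability. These include block Gershgorin bounds \cite{FV}, scalable frequency-domain tests \cite{LV,JK,KR}, diagonal stability \cite{Cross,AS} and logarithmic norms \cite{Aminzare}. The closest exact result that we know is due to R\"od\"onyi \cite{Rodonyi}. He characterized the string stability of heterogeneous unidirectional \emph{chains} using the joint spectral radius of their frequency responses. We are not aware of an exact condition for arbitrary directed networks with global kinetics.

We address three questions. (1) Given a family of admissible kinetics, is there a directed network on which they are unstable, and how large can the growth rate be? (2) Which networks are extremal? (3) In the main example of \cite{Ritchie}, where only the reaction rate varies between nodes, can the answer be written explicitly?

First, we construct a function $\rho(\lambda)$ from the admissible kinetics alone. Every eigenvalue of every network has $\rho\ge1$, and every $\lambda$ with $\rho>1$ is an eigenvalue of a network of controlled size (Theorem~\ref{thm:general}). The construction adapts the invariant convex sets used in the theory of joint spectral radii \cite{Protasov}. If each reaction term depends only on its own node, directed cycles are extremal (Theorem~\ref{thm:cycles}).

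Second, we solve the problem of node-dependent rates for every $m$ (Theorem~\ref{thm:rates}). For generic diffusion coefficients we reduce the answer to a matrix inequality for a class of kinetics that includes all those with $m\le5$ (Theorem~\ref{thm:explicit}). The number five comes from rank bounds for correlation matrices \cite{ELV}. The same number appears in Troeng's theorem on real structured singular values \cite{Troeng}.

In Section~\ref{sec:general} we recall the standard analysis, derive the general criterion and discuss its reductions. Section~\ref{sec:rates} treats node-dependent rates. Section~\ref{sec:examples} works out examples with two, three and six species, and Section~\ref{sec:conclusions} contains our conclusions. All of the results are analytical.

\section{Instability on networks with global reaction kinetics}
\label{sec:general}
\subsection{The model and the standard analysis}
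We consider
\begin{equation}
\frac{du_i}{dt}=D\sum_{j=1}^nA_{ij}(u_j-u_i)+f_i(u_1,\dots,u_n),\qquad u_i\in\R^m,\quad i=1,\dots,n,
\label{eq:model}
\end{equation}
where $n\ge2$, $A_{ij}\ge0$, $A_{ii}=0$, $D$ is a real $m\times m$ matrix, and the $f_i$ are continuously differentiable. The degrees are $k_i=\sum_jA_{ij}$ and the Laplacian is $L=\diag(k_i)-A$. Let $M$ be the matrix of the linearization at a steady state. We call the network \emph{unstable} if $M$ has an eigenvalue with positive real part. This includes both stationary and wave instabilities. The \emph{growth rate} is the largest real part of an eigenvalue of $M$. We write $|\cdot|$ for the Euclidean norm and its operator norm, and $\spr$ for the spectral radius.

Suppose for a moment that $f_i=f(u_i)$ and that the steady state is homogeneous, with Jacobian $J$. Then $M=I\otimes J-L\otimes D$. Putting $L$ in triangular form shows that the eigenvalues of $M$ are the solutions of
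\begin{equation}
\det(\lambda I-J+zD)=0,\qquad z\text{ an eigenvalue of }L,
\label{eq:dispersion}
\end{equation}
and $\Re z\ge0$ by Gershgorin's theorem. We seek a replacement for Eq.~\eqref{eq:dispersion} that holds for global kinetics.

\subsection{A network-independent instability criterion}
\subsubsection{General criterion}
We write the linearization of Eq.~\eqref{eq:model} as
\begin{equation}
\frac{dx_i}{dt}=F_ix_i+\sum_{\ell=1}^qE_{i,\ell}\sum_{j=1}^nP^\ell_{ij}x_j,
\label{eq:linear}
\end{equation}
where each $P^\ell$ is nonnegative, with zero diagonal and unit row sums. The tuple of $m\times m$ matrices $\tau_i=(F_i,E_{i,1},\dots,E_{i,q})$ is the \emph{type} of node $i$.

If $f_i$ depends only on $u_i$, with Jacobian $J_i$, then $q=1$, $k_iP^1_{ij}=A_{ij}$ and $\tau_i=(J_i-k_iD,k_iD)$. Each weighted average of other nodes on which $f_i$ depends adds one more layer $P^\ell$. In fact every linearization of Eq.~\eqref{eq:model} has the form \eqref{eq:linear} with $q\le2m^2+1$. To see this, split each entry of the blocks $\partial f_i/\partial u_j$, $j\ne i$, into its positive and negative parts, and normalize their sums over $j$.

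Now fix a nonempty compact set $\mathcal S$ of admissible types. An \emph{$\mathcal S$-network} is a system \eqref{eq:linear} with all $\tau_i\in\mathcal S$. The number $n$ and the matrices $P^\ell$ are arbitrary. Let $\Sigma$ be the set of all eigenvalues of all $\mathcal S$-networks, and let $\Sigma_0$ be the compact set of eigenvalues of the matrices $F$ that occur in $\mathcal S$. For $\lambda\notin\Sigma_0$ and $\tau=(F,E_1,\dots,E_q)$ put
\[
R_{\tau,\ell}(\lambda)=(\lambda I-F)^{-1}E_\ell .
\]
Let $\mathcal K$ be the family of nonempty compact convex subsets of $\C^m$ that are invariant under multiplication by complex numbers of modulus one. Write $|K|=\max_{x\in K}|x|$, and let $\Ball$ be the Euclidean unit ball. Using Minkowski sums, define $T_\lambda:\mathcal K\to\mathcal K$ by
\begin{equation}
T_\lambda K=\conv\bigcup_{\tau\in\mathcal S}\bigl(R_{\tau,1}(\lambda)K+\dots+R_{\tau,q}(\lambda)K\bigr).
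\label{eq:T}
\end{equation}
For the support function $h_K(\xi)=\max_{x\in K}\Re\xi^*x$ this reads
\[
h_{T_\lambda K}(\xi)=\max_{\tau\in\mathcal S}\sum_\ell h_K\bigl(R_{\tau,\ell}(\lambda)^*\xi\bigr),
\]
so $T_\lambda K$ is continuous in $(\lambda,K)$. The map $T_\lambda$ preserves inclusions and is positively homogeneous. Hence $|T_\lambda^p\Ball|$ is submultiplicative in $p$, and we may define
\begin{equation}
\rho(\lambda)=\lim_{p\to\infty}|T_\lambda^p\Ball|^{1/p}=\inf_{p\ge1}|T_\lambda^p\Ball|^{1/p}.
\label{eq:rho}
\end{equation}
We set $\rho=\infty$ on $\Sigma_0$. Note that $\rho(\lambda)\le|T_\lambda\Ball|\to0$ as $|\lambda|\to\infty$. Iterating an inclusion gives two comparison rules, valid for $K\in\mathcal K$ and $c\ge0$:
\begin{align}
K\ne\{0\},\quad cK\subset T_\lambda K\quad&\Longrightarrow\quad\rho(\lambda)\ge c,\label{eq:lower}\\
\operatorname{int}K\ne\emptyset,\quad T_\lambda K\subset cK\quad&\Longrightarrow\quad\rho(\lambda)\le c.\label{eq:upper}
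\end{align}
We need two further properties of $\rho$.

\begin{lemma}\label{lem:body}
For each $\lambda\notin\Sigma_0$ there is $K\in\mathcal K$, $K\neq\{0\}$, with $T_\lambda K=\rho(\lambda)K$.
\end{lemma}
\begin{proof}
Let $w(K)$ be the mean of $h_K$ over the unit sphere. It is additive, positively homogeneous and comparable to $|K|$. The support functions of the sets $K\in\mathcal K$ with $w(K)=1$ therefore form a convex family, which is compact in the uniform norm by Blaschke's selection theorem. For $\epsilon>0$, Schauder's theorem gives a fixed point of
\[
K\mapsto (T_\lambda K+\epsilon\Ball)/w(T_\lambda K+\epsilon\Ball).
\]
Thus $T_\lambda K_\epsilon+\epsilon\Ball=c_\epsilon K_\epsilon$, with $c_\epsilon$ bounded as $\epsilon\to0$. The set $K_\epsilon$ has interior points, so $c_\epsilon\ge\rho(\lambda)$ by \eqref{eq:upper}. Passing to a subsequence gives $T_\lambda K=cK$ with $w(K)=1$ and $c\ge\rho(\lambda)$. By \eqref{eq:lower}, $c=\rho(\lambda)$.
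\end{proof}

\begin{lemma}\label{lem:subharmonic}
The function $\rho$ is subharmonic, and in particular upper semicontinuous, on $\C\setminus\Sigma_0$.
\end{lemma}
\begin{proof}
Take a point of largest norm in $T^p_{\lambda_0}\Ball$. By Eq.~\eqref{eq:T} it is built from finitely many types, convex coefficients and points of $\Ball$. Holding these fixed while varying $\lambda$ gives a holomorphic function $g$ with $g(\lambda)\in T^p_\lambda\Ball$. So $\log|T_\lambda^p\Ball|\ge\log|g(\lambda)|$, with equality at $\lambda_0$, and the sub-mean inequality for $\log|g|$ passes to $\log|T_\lambda^p\Ball|$. Since $|T_\lambda^p\Ball|$ is continuous, its logarithm is subharmonic, and hence so is $|T_\lambda^p\Ball|^{1/p}$. These functions decrease to $\rho$ along $p=2^j$, and decreasing limits preserve subharmonicity.
\end{proof}

We can now state the instability criterion.

\begin{theorem}\label{thm:general}
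For every nonempty compact set of types $\mathcal S$ the following hold.
\begin{enumerate}
\item[(i)] $\{\rho>1\}\subset\Sigma\subset\{\rho\ge1\}$. If $1<\rho=\rho(\lambda)<\infty$, then $\lambda$ is an eigenvalue, with a spatially inhomogeneous eigenvector, of an $\mathcal S$-network with
\[
n\le2\left(\frac{3\rho-1}{\rho-1}\right)^{2m}
\]
nodes and at most $2m+1$ nonzero entries in each row of each $P^\ell$.
\item[(ii)] The supremum of the growth rates of all $\mathcal S$-networks is $\max\{\Re\lambda:\rho(\lambda)\ge1\}$.
\item[(iii)] If every $F$ occurring in $\mathcal S$ is Hurwitz, then some $\mathcal S$-network is unstable if and only if
\begin{equation}
\max_{\omega\in\R}\rho(\ii\omega)>1.
\label{eq:criterion}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose first that $\lambda\in\Sigma_0$, and let $Fx=\lambda x$ with $x\ne0$ for some type. Take four nodes of this type, with values $x,-x,x,-x$. In every layer let nodes $1,2$ read the average of nodes $3,4$, and vice versa. All averages vanish, so $\lambda\in\Sigma$.

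For $\lambda\notin\Sigma_0$ the eigenvalue equation is
\begin{equation}
x_i=\sum_\ell R_{\tau_i,\ell}(\lambda)\sum_jP^\ell_{ij}x_j .
\label{eq:eigen}
\end{equation}
Given a nonzero solution, let $K$ be the convex hull of all points $e^{\ii\theta}x_j$. Then $K\subset T_\lambda K$, and \eqref{eq:lower} gives $\rho(\lambda)\ge1$.

Conversely, let $\rho=\rho(\lambda)>1$, put $\epsilon=\rho-1$, and take $K$ from Lemma~\ref{lem:body}. This set is the unit ball of a norm on its span, which has real dimension at most $2m$. Let $Z$ be the union in Eq.~\eqref{eq:T}, so that $\conv Z=\rho K$. Choose a maximal family $x_1,\dots,x_N\in Z$ whose mutual distances in this norm exceed $\epsilon$. The sets $x_j+\frac\epsilon2K$ are disjoint and lie in $(\rho+\frac\epsilon2)K$, so comparing volumes gives $N\le(1+2\rho/\epsilon)^{2m}$. By maximality,
\[
\rho K=\conv Z\subset\conv\{x_1,\dots,x_N\}+\epsilon K .
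\]
Subtracting support functions gives $K\subset\conv\{x_1,\dots,x_N\}$. In particular the $x_j$ are not all equal.

Since $x_i\in Z$, we have $x_i=\sum_\ell R_{\tau_i,\ell}(\lambda)y_{i,\ell}$ for some $\tau_i\in\mathcal S$ and $y_{i,\ell}\in K$. By Carath\'eodory's theorem each $y_{i,\ell}$ is a convex combination of at most $2m+1$ of the $x_j$. Taking these coefficients as the $P^\ell_{ij}$ solves Eq.~\eqref{eq:eigen}. Finally, to remove self-loops, take two copies of this family of nodes and let each copy read from the other.

(ii) The set $\{\rho\ge1\}$ is nonempty and compact, by Lemma~\ref{lem:subharmonic} and the decay of $\rho$. Let $\lambda_0$ be a rightmost point. By (i), it suffices to show that $\lambda_0$ lies in the closure of $\{\rho>1\}$. If it did not, then $\rho\le1=\rho(\lambda_0)$ on a disc about $\lambda_0$. The maximum principle would give $\rho\equiv1$ on this disc, so $\lambda_0$ would not be rightmost.

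(iii) Here $\rho$ is subharmonic near the closed right half-plane and tends to zero at infinity. If $\rho\le1$ on the imaginary axis, the maximum principle gives $\rho<1$ for $\Re\lambda>0$, so no network is unstable. Suppose instead that $\rho(\ii\omega)>1$. A segment is non-thin at its endpoint \cite[Section~3.8]{Ransford}, which gives $\limsup_{t\downarrow0}\rho(\ii\omega+t)=\rho(\ii\omega)$. Hence $\rho(\ii\omega+t)>1$ for some $t>0$, and (i) applies.
\end{proof}

Nothing was assumed about $D$, so the theorem covers cross-diffusion and the hyperbolic systems of \cite{Ritchie}. By continuity of eigenvalues, (ii) and (iii) are unchanged if every layer is required to be strongly connected.

\subsubsection{Reductions}
\paragraph{Reduction to the dispersion relation.}
If $q=1$, then $|T_\lambda^p\Ball|$ is the largest norm of a product of $p$ matrices $R_{\tau,1}(\lambda)$. So $\rho(\lambda)$ is their joint spectral radius, the quantity used for chains in \cite{Rodonyi}. For a single type $(J-kD,kD)$ it is an ordinary spectral radius. Then $\rho(\lambda)\ge1$ exactly when $\det(\lambda I-J+zD)=0$ for some $z$ in the Gershgorin disc $|z-k|\le k$, and we recover Eq.~\eqref{eq:dispersion}.

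\paragraph{Reduction for node-dependent kinetics with arbitrary edge weights.}
From now on $D=\diag(d_1,\dots,d_m)$ with all $d_\alpha>0$, and $f_i$ depends only on $u_i$. The linearization is
\begin{equation}
\frac{dx_i}{dt}=J_ix_i+D\sum_jA_{ij}(x_j-x_i),\qquad J_i\in\mathcal J,
\label{eq:local}
\end{equation}
where $\mathcal J$ is a nonempty compact set. If $\mathcal J$ consists of the Jacobians of a family of kinetics at a common zero, then every such system is the linearization at a homogeneous steady state. We now place no bound on the degrees.

For a compact set of matrices $\mathcal G$, let $\Pi_t(\mathcal G)$ be the set of products $e^{t_pG_p}\cdots e^{t_1G_1}$ with $G_j\in\mathcal G$, $t_j\ge0$ and $\sum t_j=t$. The number
\[
\Lambda(\mathcal G)=\lim_{t\to\infty}\frac1t\log\sup_{W\in\Pi_t(\mathcal G)}|W|
\]
is the largest growth rate obtainable by switching between the members of $\mathcal G$. Put
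\[
\mathcal G_\lambda=\{D^{-1}(J-\lambda I):J\in\mathcal J\}.
\]
We use the Berger--Wang theorem \cite{BW} in the following form: if a bounded set of complex matrices has joint spectral radius greater than one, then some finite product of its members has spectral radius greater than one. We also use the logarithmic norm $\mu(G)=\lim_{h\downarrow0}(\|I+hG\|-1)/h$ of a norm $\|\cdot\|$ on $\C^m$. It is subadditive and positively homogeneous, and $\mu(G)\le c$ if and only if $\|e^{tG}\|\le e^{ct}$ for all $t\ge0$.

\begin{lemma}\label{lem:max}
If $\lambda$ is an eigenvalue of Eq.~\eqref{eq:local}, then for every norm on $\C^m$ there is a node $i$ with $\mu(D^{-1}(J_i-\lambda I))\ge0$.
\end{lemma}
\begin{proof}
Take an eigenvector, choose $i$ with $\|x_i\|$ largest, and put $G=D^{-1}(J_i-\lambda I)$. For $h>0$, the vector $(I+hG)x_i=(1+hk_i)x_i-h\sum_jA_{ij}x_j$ has norm at least $\|x_i\|$.
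\end{proof}

\begin{theorem}\label{thm:cycles}
The supremum of the growth rate of Eq.~\eqref{eq:local}, over all directed networks and all $J_i\in\mathcal J$, is
\[
\sigma=\sup\{\Re\lambda:\Lambda(\mathcal G_\lambda)>0\}.
\]
Directed cycles with equal edge weights give the same supremum. If $D$ is a multiple of the identity, then $\sigma=\Lambda(\mathcal J)$.
\end{theorem}
\begin{proof}
The functions $t^{-1}\log\sup\{|W|:W\in\Pi_t(\mathcal G_\lambda)\}$ are continuous in $\lambda$ and are suprema of subharmonic functions. They decrease along $t=2^j$, so $\Lambda(\mathcal G_\lambda)$ is subharmonic. For $\Re\lambda\ge0$ the Euclidean norm gives
\[
\Lambda(\mathcal G_\lambda)\le\max_{J\in\mathcal J}|D^{-1}J|-\Re\lambda/d_{\max}.
\]
Also $\Lambda(\mathcal G_\lambda)\ge\Re\tr(G)/m$ for $G\in\mathcal G_\lambda$, which is positive for large negative $\lambda$. Thus $\sigma$ is finite. On the half-plane $\Re\lambda>\sigma$ the function $\Lambda(\mathcal G_\lambda)$ is nonpositive and nonconstant, hence negative by the maximum principle. For such $\lambda$ and $0<\delta<-\Lambda(\mathcal G_\lambda)$, the norm
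\[
\|x\|=\sup\{e^{\delta t}|Wx|:t\ge0,\ W\in\Pi_t(\mathcal G_\lambda)\}
\]
has $\mu(G)\le-\delta$ for every $G\in\mathcal G_\lambda$. By Lemma~\ref{lem:max}, $\lambda$ is not an eigenvalue of any network.

Now let $\Lambda(\mathcal G_\lambda)>0$. The bounded set $\Pi_1(\mathcal G_\lambda)$ has joint spectral radius $e^{\Lambda(\mathcal G_\lambda)}>1$, so some product of exponentials has spectral radius greater than one. Since $(I-G/k)^{-\lfloor kt\rfloor}\to e^{tG}$ as $k\to\infty$, there are $k>0$ and $J_1,\dots,J_p\in\mathcal J$ such that
\[
\spr(R_1\cdots R_p)>1,\qquad R_i=\bigl(I-k^{-1}D^{-1}(J_i-\lambda I)\bigr)^{-1}.
\]
Let $M(\zeta)$ be the matrix of the system
\[
\frac{dx_i}{dt}=J_ix_i+kD(x_{i+1}-x_i),\quad i=1,\dots,p,\qquad x_{p+1}=\zeta x_1 .
\]
Its eigenvalue equation at $\lambda$ is $x_i=R_ix_{i+1}$. Hence $\lambda$ is an eigenvalue of $M(\zeta)$ for some $|\zeta|<1$. The growth rate $\log\spr(e^{M(\zeta)})$ is continuous in $\zeta$, and subharmonic by Vesentini's theorem \cite[Section~6.4]{Ransford}. It is therefore at least $\Re\lambda$ somewhere on $|\zeta|=1$. Given $\epsilon>0$, it exceeds $\Re\lambda-\epsilon$ at some $\zeta$ with $\zeta^N=1$, $N\ge2$. Repeat $J_1,\dots,J_p$ around a directed cycle with $Np$ nodes and edge weight $k$. Each eigenvector of $M(\zeta)$ extends to this cycle by $x_{i+p}=\zeta x_i$, so the growth rate of the cycle exceeds $\Re\lambda-\epsilon$.

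Finally, if $D=dI$ then $\Lambda(\mathcal G_\lambda)=(\Lambda(\mathcal J)-\Re\lambda)/d$.
\end{proof}

\section{Instability with node-dependent reaction rates}
\label{sec:rates}
We now take $f_i=\beta_if(u_i)$ with rates $\beta_i\ge0$, as in \cite{Ritchie}. A zero of $f$ with Jacobian $J$ is a homogeneous steady state on every network, and Eq.~\eqref{eq:local} holds with $J_i=\beta_iJ$. We call the pair $(J,D)$ \emph{destabilizable} if some directed network with some choice of rates is unstable. By continuity the rates can then be taken strictly positive. Multiplying all $A_{ij}$ and $\beta_i$ by one constant only rescales time, so the normalization $A_{ij}\le1$ of \cite{Ritchie} does not affect this notion.

\subsection{The criterion for any number of species}
Along a long stretch of a cycle without reactions, the species travel at different speeds, as in differential-flow instabilities \cite{RM}. An oscillation in species $\alpha$ then acquires a phase proportional to $1/d_\alpha$. With this in mind, call a norm on $\C^m$ \emph{$D$-invariant} if $e^{\ii sD^{-1}}$ is an isometry for every real $s$, and define
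\begin{equation}
\gamma(J,D)=\inf\{\mu(D^{-1}J):\text{the norm is $D$-invariant}\}.
\end{equation}

\begin{theorem}\label{thm:rates}
The pair $(J,D)$ is destabilizable if and only if $\gamma(J,D)>0$. In that case some directed cycle with equal edge weights and rates $\beta_i\in\{0,1\}$ is unstable. On every network the growth rate is at most $d_{\max}\,\beta_{\max}\max\{\gamma(J,D),0\}$.
\end{theorem}
\begin{proof}
Put $C=D^{-1}J$ and fix a $D$-invariant norm. Then $\mu(\pm\ii D^{-1})=0$. For $c\ge0$ and $t>0$ we have
\[
e^{-tc}=\int_\R e^{\ii sc}\,\frac{t\,ds}{\pi(t^2+s^2)}.
\]
Taking $c=1/d_\alpha-1/d_{\max}$ shows that $e^{t/d_{\max}}e^{-tD^{-1}}$ is an average of isometries. So $\mu(-D^{-1})\le-1/d_{\max}$, and
\begin{equation}
\mu(\beta_iC-\lambda D^{-1})\le\beta_i\,\mu(C)-\Re\lambda/d_{\max}\qquad\text{for }\Re\lambda\ge0.
\label{eq:ratebound}
\end{equation}
Lemma~\ref{lem:max} now gives the bound on the growth rate. In particular no network is unstable if $\gamma\le0$.

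Suppose that $\gamma>0$. Let $\mathcal W_t$ be the set of products
\begin{equation}
W=U_pe^{t_pC}\cdots U_1e^{t_1C}U_0,\qquad U_j=e^{-\ii s_jD^{-1}},\quad s_j\in\R,\quad t_j\ge0,\quad\textstyle\sum t_j=t.
\label{eq:W}
\end{equation}
The $U_j$ are unitary, so $|W|\le e^{t|C|}$. If $\mathcal W_1$ had joint spectral radius at most one, then for every $\epsilon>0$ the formula
\begin{equation}
\|x\|=\sup\{e^{-\epsilon t}|Wx|:t\ge0,\ W\in\mathcal W_t\}
\label{eq:norm}
\end{equation}
would define a $D$-invariant norm with $\mu(C)\le\epsilon$. This contradicts $\gamma>0$. By the Berger--Wang theorem, some product \eqref{eq:W} has $\spr(W)>1$. By Dirichlet's approximation theorem, $e^{-\ii sD^{-1}}$ comes arbitrarily close to $I$ for arbitrarily large $s$. We may therefore assume that all $s_j>0$.

Take $\mathcal J=\{0,J\}$, so that $\mathcal G_\lambda=\{-\lambda D^{-1},\,C-\lambda D^{-1}\}$. For $\lambda=\ii\omega$ with $\omega>0$,
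\[
U_j=e^{(s_j/\omega)(-\lambda D^{-1})},\qquad\text{and}\qquad e^{t_j(C-\lambda D^{-1})}\to e^{t_jC}\quad\text{as }\omega\downarrow0.
\]
For small $\omega$ we thus obtain a product of exponentials of members of $\mathcal G_\lambda$ with spectral radius greater than one. With the durations held fixed, this persists when $\lambda$ is moved slightly to the right. Hence $\Lambda(\mathcal G_\lambda)>0$ for some $\lambda$ with $\Re\lambda>0$, and Theorem~\ref{thm:cycles} provides the cycle.
\end{proof}

\subsection{An explicit condition}
A matrix $J$ is \emph{diagonally stable} if $QJ+J^TQ$ is negative definite for some positive diagonal $Q$. Put
\begin{equation}
\nu(J)=\inf\{c\in\R:J-cI\text{ is diagonally stable}\}.
\end{equation}
For each $c$ this is a linear matrix inequality in $m$ unknowns. Barker, Berman and Plemmons \cite{BBP} proved that $J-cI$ fails to be diagonally stable if and only if there is a nonzero real positive semidefinite $X$ with
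\begin{equation}
(JX)_{\alpha\alpha}\ge cX_{\alpha\alpha},\qquad\alpha=1,\dots,m.
\label{eq:dual}
\end{equation}
When we say that $J$ is a limit of diagonally stable matrices, we always mean that $J-cI$ is diagonally stable for every $c>0$, that is, $\nu(J)\le0$.

We call $D$ \emph{non-resonant} if $\sum_\alpha n_\alpha/d_\alpha\ne0$ for every nonzero integer vector with $\sum_\alpha n_\alpha=0$. Almost every $D$ is non-resonant, including matrices arbitrarily close to the identity. For $m=2$ the condition is just $d_1\ne d_2$.

The \emph{interaction graph} of $J$ joins species $\alpha\ne\kappa$ when $J_{\alpha\kappa}$ or $J_{\kappa\alpha}$ is nonzero. A \emph{correlation matrix} is a real positive semidefinite matrix with unit diagonal. Those of rank at most two have entries $\cos(\phi_\alpha-\phi_\kappa)$. A graph has \emph{extreme Gram dimension at most two} if every linear function of the entries on its edges attains its maximum over correlation matrices at one of rank at most two. By \cite{ELV}, this holds for all graphs with at most five vertices. It also holds for all minors of the strong product of a tree with an edge, and hence for forests and cycles of any size.

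\begin{theorem}\label{thm:explicit}
If $\nu(J)\le0$, then $(J,D)$ is not destabilizable for any $D$. If $D$ is non-resonant, and $m\le5$ or, more generally, the interaction graph has extreme Gram dimension at most two, then
\[
(J,D)\text{ is destabilizable}\quad\Longleftrightarrow\quad\nu(J)>0.
\]
\end{theorem}
\begin{proof}
Put $C=D^{-1}J$. Suppose that $\nu(J)\le0$. For each $c>0$ there is a positive diagonal $Q$ with $QJ+J^TQ\prec2cQ$. The norm $(x^*QDx)^{1/2}$ is $D$-invariant and has $\mu(C)\le c/d_{\min}$. Hence $\gamma\le0$, and Theorem~\ref{thm:rates} applies.

Now assume the additional hypotheses and let $0<c<\nu(J)$. Fix any $D$-invariant norm. By non-resonance and Kronecker's theorem, the matrices $e^{\ii\theta}e^{\ii sD^{-1}}$ are dense among the diagonal unitary matrices. So the norm and its dual depend only on the moduli of the coordinates, and by convexity they are nondecreasing in each modulus.

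Take $X$ as in \eqref{eq:dual}, put $r_\alpha=\sqrt{X_{\alpha\alpha}}$, and scale $X$ so that $\|r\|=1$. Then $X_{\alpha\kappa}=r_\alpha r_\kappa Y_{\alpha\kappa}$ for some correlation matrix $Y$. Choose $w$ of dual norm one with $w^*r=1$. By monotonicity we may assume that $w\ge0$, and that $w_\alpha=0$ whenever $r_\alpha=0$. For $U=\diag(e^{\ii\phi_\alpha})$ we have $\|(I+hC)Ur\|\ge\Re\,(Uw)^*(I+hC)Ur$, and therefore
\[
\mu(C)\ge\sum_{\alpha,\kappa}w_\alpha C_{\alpha\kappa}r_\kappa\cos(\phi_\alpha-\phi_\kappa)\qquad\text{for all }\phi\in\R^m .
\]
By the hypothesis on the interaction graph, the inequality remains true when the cosines are replaced by the entries of any correlation matrix. Using $Y$ gives
\[
\mu(C)\ge\sum_{r_\alpha>0}\frac{w_\alpha}{d_\alpha r_\alpha}(JX)_{\alpha\alpha}\ge c\sum_\alpha\frac{w_\alpha r_\alpha}{d_\alpha}\ge\frac{c}{d_{\max}}.
\]
Hence $\gamma\ge c/d_{\max}>0$, and Theorem~\ref{thm:rates} completes the proof.
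\end{proof}

The threshold is thus the same for all non-resonant $D$. Some restriction on $D$ is needed: if $D=I$ then every norm is $D$-invariant, so $\gamma<0$ for every Hurwitz $J$.

\section{Examples of instability with node-dependent reaction rates}
\label{sec:examples}
We now show how the effect of the rates depends on the number of species.

\subsection{Two species}
The examples with node-dependent rates in \cite{Ritchie} have two species. In this case we can also treat undirected networks, where the classical Turing inequality turns out to remain exact.

\begin{theorem}\label{thm:two}
Let $m=2$ and let $J$ be Hurwitz.
\begin{enumerate}
\item[(i)] If $d_1\neq d_2$, then $(J,D)$ is destabilizable if and only if $\max\{J_{11},J_{22}\}>0$.
\item[(ii)] Some undirected network with some choice of rates is unstable if and only if
\begin{equation}
J_{11}d_2+J_{22}d_1>2\sqrt{d_1d_2\det J}.
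\label{eq:Turing}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) A $2\times2$ matrix is diagonally stable exactly when its diagonal is negative and its determinant is positive \cite{Cross}. Since $\det(J-cI)>0$ for $c\ge0$, the claim follows from Theorem~\ref{thm:explicit}.

(ii) If \eqref{eq:Turing} holds, then $\det(J-zD)<0$ for some $z>0$. Two nodes with unit rates and edge weight $z/2$ are then unstable.

Suppose that \eqref{eq:Turing} fails. By continuity of eigenvalues we may assume that all $\beta_i>0$ and, after replacing $J$ by $J-\epsilon I$, that the reverse inequality is strict. Then $\det(J-zD)>0$ for all $z\ge0$. We show that $M$ is Hurwitz.

First let $J_{11}d_1+J_{22}d_2\le0$. Then neither $JD$ nor $JD^{-1}$ has a positive real eigenvalue. By \cite{SN}, two real Hurwitz $2\times2$ matrices $H_1,H_2$ have a common quadratic Lyapunov function if $H_1H_2$ and $H_1H_2^{-1}$ have no negative real eigenvalue. Applied to $J$ and $-D$, this gives $Q\succ0$ with $QJ+J^TQ\prec0$ and $QD+DQ\succ0$. For symmetric $A$ and $x\ne0$,
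\[
\frac{d}{dt}\sum_ix_i^TQx_i=\sum_i\beta_ix_i^T(QJ+J^TQ)x_i-\frac12\sum_{i,j}A_{ij}(x_i-x_j)^T(QD+DQ)(x_i-x_j)<0 .
\]

Now let $J_{11}d_1+J_{22}d_2>0$. After relabelling the species and multiplying one of them by a nonzero real constant, we have
\[
J=\begin{pmatrix}a&-b\\ b&-c\end{pmatrix},\qquad0<a<c,\quad b>0,\quad d_1>d_2 .
\]
The matrix $M$ is Hurwitz when $L=0$, and we can scale $L$ continuously to zero. It therefore suffices to exclude eigenvalues $\ii\omega$ for every symmetric Laplacian. Put $B=\diag(\beta_i)$. A zero eigenvalue would give $\det(J-zD)=0$ at an eigenvalue $z\ge0$ of $B^{-1/2}LB^{-1/2}$, which is impossible. For $\omega\neq0$ an eigenvector $(u,v)$ satisfies
\[
(\ii\omega+d_1L)u=B(au-bv),\qquad(\ii\omega+d_2L)v=B(bu-cv).
\]
Put $p_u=u^*Bu$, $p_v=v^*Bv$ and $\eta=v^*Bu$. Multiplying the equations by $u^*$ and $v^*$, respectively, gives
\[
ap_u\ge b\Re\eta\ge cp_v,\qquad b\Im\eta=\omega|u|^2=\omega|v|^2\neq0 .
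\]
In particular $p_u>p_v>0$. Next multiply the first equation by $v^*$, multiply the second by $u^*$ and conjugate it, and eliminate $v^*Lu$. The result is
\[
\frac{\ii\omega}{b}\,v^*u=h\eta-s,\qquad h=\frac{d_2a+d_1c}{b(d_1+d_2)},\qquad s=\frac{d_1p_u+d_2p_v}{d_1+d_2}.
\]
By the Cauchy--Schwarz inequality, $|h\eta-s|\le|\Im\eta|$. The distance from $s$ to the line $\R\eta$ is $s|\Im\eta|/|\eta|$, so $s\le|\eta|\le\sqrt{p_up_v}$. But $d_1>d_2$ and $p_u>p_v$ give $s>(p_u+p_v)/2$, a contradiction.
\end{proof}

\subsection{Negative feedback loops}
Consider a Goodwin-type loop of $m\ge3$ species. The nonzero entries of its Jacobian are $J_{\alpha\alpha}=-a_\alpha<0$, $J_{\alpha+1,\alpha}=1$ and $J_{1m}=-g<0$. Arcak and Sontag \cite{AS} proved that $J$ is diagonally stable if and only if $g<\sec^m(\pi/m)\,a_1\cdots a_m$. The interaction graph is a cycle. So, by Theorem~\ref{thm:explicit}, for every non-resonant $D$ the loop is destabilizable if and only if
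\begin{equation}
g>\sec^m(\pi/m)\,a_1\cdots a_m .
\label{eq:secant}
\end{equation}

Let us compare this with uniform rates. Take $m=3$, $(a_1,a_2,a_3)=(\epsilon,1,\epsilon)$ and any non-resonant $D$ with $d_1<d_2<d_3$. One such choice is $D^{-1}=\diag(1+\sqrt2,2,1)$. Condition \eqref{eq:secant} reads $g>8\epsilon^2$.

For a uniform positive rate, which we scale to one, Eq.~\eqref{eq:dispersion} becomes
\[
w_1w_2w_3=-g,\qquad w_\alpha=\lambda+a_\alpha+zd_\alpha .
\]
Suppose that $\Re\lambda\ge0$. Then $\Re w_\alpha\ge a_\alpha$, and after a possible conjugation the arguments $\phi_\alpha\in(-\pi/2,\pi/2)$ of the $w_\alpha$ sum to $\pi$. They are therefore all positive. Since $\Im w_\alpha$ is affine in $d_\alpha$, one of $\Im w_1$, $\Im w_3$ is at least $\Im w_2$. The two cases are symmetric, so assume the first. Then
\[
|w_1|\sin\phi_1\ge|w_2|\sin\phi_2=|w_2|\sin(\phi_1+\phi_3)\ge|w_2|\sin\phi_1\cos\phi_3 .
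\]
It follows that $g=|w_1w_2w_3|\ge|w_2|^2\Re w_3\ge\epsilon$.

Hence, for $8\epsilon^2<g<\epsilon$, the kinetics are stable on \emph{every} directed network with uniform rates, but unstable on a directed cycle with two different rates. The two thresholds differ by a factor of at least $1/(8\epsilon)$, which is unbounded as $\epsilon\to0$ with $D$ fixed.

\subsection{Six species}
We finish by showing that five cannot be replaced by six in Theorem~\ref{thm:explicit}. The example is modelled on the standard $6\times6$ extreme correlation matrix of rank three (see \cite{ELV}).

\begin{theorem}\label{thm:six}
For $m=6$ and every positive diagonal $D$ there is a Hurwitz matrix $J$ with $\nu(J)>0$ such that $(J,D)$ is not destabilizable.
\end{theorem}
\begin{proof}
Write $z=(x,y)\in\C^3\times\C^3$, with indices taken modulo $3$. Define a real symmetric matrix $N$ and a real antisymmetric matrix $S$ by
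\[
z^*Nz=\sum_\alpha|y_\alpha-x_\alpha-2x_{\alpha+1}|^2,\qquad
Sz=\bigl((y_{\alpha-1}-2y_\alpha)_\alpha,\ (2x_\alpha-x_{\alpha+1})_\alpha\bigr),
\]
and put $C=S-N$. Dots denote derivatives along $\dot z=Cz$. The quantities
\[
p_\alpha=|x_\alpha|^2,\qquad c_\alpha=\tfrac14\bigl(|y_\alpha|^2-p_\alpha-4p_{\alpha+1}\bigr)
\]
are linear coordinates for the six squared moduli. At a point of $\ker N$ we have $c_\alpha=\Re(x_\alpha\bar x_{\alpha+1})$ and $\dot z=Sz$. Direct differentiation at such a point gives
\begin{equation}
\dot p_\alpha=2c_{\alpha-1}-8c_\alpha,\qquad
\dot c_\alpha=p_\alpha-p_{\alpha+1}+\tfrac12(3c_\alpha-c_{\alpha-1}+16c_{\alpha+1}).
\label{eq:pc}
\end{equation}
So $\xi=(p_1-p_2,p_2-p_3,c_1,c_2,c_3)$ satisfies $\dot\xi=G\xi$ on $\ker N$, for a constant $5\times5$ matrix $G$. A discrete Fourier transform shows that the eigenvalues of $G$ are $9$, the two roots of
\[
s^2+\tfrac14\bigl(9-17\sqrt3\,\ii\bigr)s+15-3\sqrt3\,\ii=0,
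\]
and their conjugates. For $s=\ii\omega$ the imaginary part of the left-hand side vanishes only at $\omega=4/\sqrt3$, where the real part is $80/3$. Hence $G$ has no eigenvalue on the imaginary axis. Applying Lyapunov's theorem on its stable and unstable subspaces gives a quadratic form $H$ whose derivative along $\dot\xi=G\xi$ is negative definite.

On $\ker N\setminus\{0\}$ we have $\xi\ne0$. Otherwise $\Re(xx^*)$, which has rank one or two, would be a multiple of the $3\times3$ identity. Now put
\[
V=|z|^2+\epsilon\Psi,\qquad\Psi=H(\xi)/|z|^2,\qquad\text{so that}\qquad\dot V=-2z^*Nz+\epsilon\dot\Psi .
\]
On the unit sphere, $\dot\Psi<0$ at the points of $\ker N$, and hence in a neighbourhood of them. Outside this neighbourhood $z^*Nz$ has a positive lower bound. For small $\epsilon>0$ we therefore have $V>0$ and $\dot V<0$ on the sphere. By homogeneity, $\dot V\le-4\delta V$ for some $\delta>0$.

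Since $V$ depends only on the moduli, the products \eqref{eq:W} formed from this $C$ satisfy $|W|\le\mathrm{const}\cdot e^{-2\delta t}$. Formula \eqref{eq:norm}, with weight $e^{2\delta t}$, then gives a $D$-invariant norm with $\mu(C)\le-2\delta$. Put $J=D(C+\delta I)$. Then $\mu(D^{-1}J)\le-\delta$, so $(J,D)$ is not destabilizable. By \eqref{eq:ratebound}, $D^{-1}(J-\lambda I)$ has negative logarithmic norm for $\Re\lambda\ge0$. It is thus invertible there, and $J$ is Hurwitz.

Finally, let $X=\sum zz^T$, where the sum is over the three points of $\ker N$ at which $x$ is a coordinate vector. The values of $(p,c)$ at these points sum to $(1,1,1,0,0,0)$, where the right-hand sides of Eq.~\eqref{eq:pc} vanish. The derivatives of each squared modulus therefore sum to zero, which says that $CX$ has zero diagonal. Hence $(JX)_{\alpha\alpha}=\delta d_\alpha X_{\alpha\alpha}$ for all six species, and \eqref{eq:dual} gives $\nu(J)\ge\delta d_{\min}>0$.
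\end{proof}

\section{Conclusions}
\label{sec:conclusions}
We have given a necessary and sufficient condition for a family of global reaction kinetics to be unstable on some directed network. It involves only matrices whose size is the number of species, and it determines the exact supremum of the growth rate. For node-dependent kinetics this supremum is approached on directed cycles. For node-dependent rates and non-resonant diffusion, the condition becomes $\nu(J)>0$ whenever there are at most five species or the interaction graph is a forest or a cycle. In these cases the classical sufficient condition of diagonal stability is, up to its boundary, also necessary.

Our criteria concern classes of static networks. When they allow instability, the behaviour of one prescribed network must still be found from its own matrix, as in \cite{Ritchie}. Outside the explicit cases, $\rho$ and $\gamma$ are defined by a limit and an infimum, and we have no closed formula for them. It would be interesting to find the exact condition on undirected networks for three or more species, and to describe the nonlinear patterns that grow from the instabilities constructed here.

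\end{document}
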